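\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathcal U}
\newcommand{\Fan}{\mathfrak F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}.\ }{\par\medskip}
\newenvironment{pf}[1]{\par\noindent{\em #1}.\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Cluster monomials in $\C[GL_n/N]$, dominance orders on Young tableaux, and vectors of multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the semistandard Young tableaux which label cluster monomials in $\C[GL_n/N]$. Every seed defines a dominance order on tableaux, and the initial seed defines the classical one. We prove: (i) the cluster fan consists exactly of the points which are minimal for the intersection of finitely many of these orders; (ii) an element of the Lusztig basis is a cluster monomial if and only if its powers are determined by their leading terms in finitely many seeds, if and only if its dominance region is a point; (iii) a Littlewood--Richardson multiplicity space of dimension one is spanned by a cluster monomial. The characterization holds for every skew-symmetric cluster algebra of full rank with a reddening sequence.
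\end{abstract}

\section{Introduction}

Cluster monomials are defined by a recursion. In infinite type this makes them hard to recognize, since the definition asks for a sequence of mutations leading to the given function.

Consider the ring $\C[GL_n/N]$ generated by the flag minors of an $n\times n$ matrix. It is a cluster algebra, of infinite type for $n\ge6$. Koshevoy \cite{Ko} labeled its cluster monomials by semistandard Young tableaux and showed that the labels fill a simplicial fan. He conjectured that a tableau lies in this fan exactly when it is {\em real}, that is, when all powers of the corresponding element of the Lusztig (dual canonical) basis belong to that basis. This is a case of the reachability conjecture, which goes back to \cite{HL}. Cluster monomials are real by \cite{KKKO,Q1}. The converse was recently proved by Sakamoto \cite{Sa} in acyclic type, which does not include $\C[GL_n/N]$ for $n\ge 6$.

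We give a characterization of cluster monomials which is valid for all $n$. It uses the {\em dominance orders} of Qin \cite{Q1,Q2}, one for each seed. Our main results (Theorems M1, M2 and M3) are the following.
\begin{itemize}
\item[(i)] A point belongs to the cluster fan if and only if there is a finite set of seeds such that no other point lies below it in all of these seeds.
\item[(ii)] An element $b$ of the Lusztig basis is a cluster monomial if and only if there is a finite set of seeds in which the leading terms of $b^r$ determine $b^r$, for all $r$. Equivalently, the dominance region of its label is a point.
\item[(iii)] If a Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ equals $1$, then the corresponding vector in $\C[GL_n/N]$ is a cluster monomial.
\end{itemize}
The substance of (i) and (ii) is the ``if'' part. The seeds used to test minimality are arbitrary, and need not be anywhere near the seed which contains the cluster monomial. For example, (iii) is obtained from a set of seeds which depends only on $n$.

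It follows that the conjecture of \cite{Ko} becomes a theorem when reality is required in all bases which have the same leading terms as the Lusztig basis in a suitable finite set of seeds. We do not prove the conjecture for the Lusztig basis alone. Section 5 states what remains.

The ``only if'' parts are essentially due to Qin \cite{Q2}, who showed that the orders govern the possible deformations of a basis and that cluster monomials admit none. Dominance regions were computed in rank two by Rupel and Stella \cite{RS} and in affine type by Reading, Rupel and Stella \cite{RRS}. Our proof needs no description of the mutation class. It applies to all skew-symmetric cluster algebras of full rank with a reddening sequence.

The minimal points form a union of faces of a convex polyhedral cone. By induction on the rank, the property of lying in the cluster fan passes from one such face to its neighbors, and a connectedness argument carries it to all of them. This argument is classical in multi-objective linear programming \cite{YZ}. The idea of using it here came from the theorem of Liu and Xu \cite{LX} on the connectedness of the set of Koll\'ar valuations. A related description of special valuations as extremal elements of a partial order appears in \cite{Liu}.

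\section{Cluster algebras and dominance orders}

Let $Q$ be a quiver without loops and $2$-cycles, with mutable vertices $1,\dots,\ell$ and frozen vertices $\ell+1,\dots,m$. For $a\in\R^m$ let $\bar a\in\R^\ell$ be its mutable part, and put $[x]_+=\max(x,0)$. A seed $t$ consists of variables $x_{1;t},\dots,x_{m;t}$ and an $m\times\ell$ exchange matrix $B_t=(b_{ij})$, with upper square block $\bar B_t$. Put $y_{v;t}=x_t^{B_te_v}$. The mutation at $v$ is given by
\[
x_{v;t}\,x_{v;t'}=x_t^{[-B_te_v]_+}(1+y_{v;t}).
\]
We invert the frozen variables. Thus a {\em cluster monomial} is an element $x_t^a$ with $a\in\Z^m$ and $\bar a\ge0$. The {\em upper cluster algebra} $\U$ consists of the functions which are Laurent polynomials over $\C$ in every seed.

{\em Throughout, we assume that $B_t$ has rank $\ell$ and that the mutable part of $Q$ has a reddening sequence} (see \cite{KD}).

The {\em dominance order} of a seed $t$ is the partial order on $\R^m$ given by
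\[
a\preceq_t a'\quad\Longleftrightarrow\quad a=a'+B_td\ \text{ for some } d\in\R_{\ge0}^\ell .
\]
A Laurent polynomial or a formal series is {\em pointed of degree $a$ in $t$} if it has the form $x_t^a(1+\sum c_d\,y_t^d)$, where $d$ runs over nonzero elements of $\Z_{\ge0}^\ell$.

A {\em label} is a family $g=(g^t)$ of vectors in $\R^m$, one for each seed, such that under the mutation $t\to t'$ at $v$
\begin{equation}\label{trop}
g^{t'}_v=-g^t_v,\qquad g^{t'}_i=g^t_i+[b_{iv}]_+\,g^t_v+b_{iv}\,[-g_v^t]_+\quad(i\ne v).
\end{equation}
Each seed identifies the space $\M$ of labels with $\R^m$, and the integer labels with $\Z^m$. Labels can be multiplied by positive numbers. A label with $\bar g^t=0$ does not depend on $t$ and is called {\em frozen}. The maps (\ref{trop}) commute with adding a frozen label.

Suppose that $h^t=g^t+B_td$. Then (\ref{trop}) and the matrix mutation rule give $h^{t'}=g^{t'}+B_{t'}d'$, where
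\begin{equation}\label{dmut}
d'_j=d_j\ \ (j\neq v),\qquad d'_v=-d_v+\sum_j[-b_{vj}]_+d_j+[-g^t_v]_+-[-h^t_v]_+ .
\end{equation}

A {\em good basis} is a basis $\{b_g\}$ of $\U$, indexed by the integer labels, such that $b_g$ is pointed of degree $g^t$ in every seed $t$. We need the following known results.

\begin{stmt}{Theorem CB} (\cite{GHKK,Pl2,Q2}) There exists a good basis containing all cluster monomials.
\end{stmt}

We fix such a basis. The labels of the cluster monomials of a seed $s$ are the integer points of the cone $\sigma_s=\{g:\bar g^s\ge0\}$. The union $\Fan\subset\M$ of these cones is the {\em cluster fan}.

For seeds $s,t$, let $G=G_s^t$ be the $m\times m$ matrix whose columns are the degrees in $t$ of the variables of $s$. Let $C=C_s^t$ be the matrix of $c$-vectors of $s$ with respect to $t$. Both are invertible, and (see \cite{FZ4})
\begin{equation}\label{GC}
GB_s=B_tC .
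\end{equation}
A Laurent monomial $x_s^a$ expands in $t$ as a pointed series of degree $Ga$. In particular $g^t=Gg^s$ for $g\in\sigma_s$.

\begin{stmt}{Theorem CR} (\cite{BDP,Mu,Q2}) For every seed $t$ there is a seed $t[1]$ whose mutable variables have degrees in $t$ with mutable parts $-e_1,\dots,-e_\ell$, and such that $-C_{t[1]}^t$ is a permutation matrix. Every seed is of the form $t[1]$. Our standing assumptions remain true after freezing any set of vertices of any seed.
\end{stmt}

\begin{stmt}{Theorem CC} (\cite{CL,CGY}) Let $U$ be a set of mutable variables of one seed. The seeds containing $U$ are connected by mutations which do not change $U$. For every seed $t$, there is a seed $t_U$ containing $U$ whose $c$-vectors with respect to $t$ are nonnegative at all mutable vertices outside $U$.
\end{stmt}

The next result is used for one implication of Theorem M2 only.

\begin{stmt}{Theorem CA} (\cite{AIR,Am,KD,KY,Pa,Pl1,Pl2}) Consider a quiver without frozen vertices which has a reddening sequence (here the rank may be arbitrary), with a non-degenerate potential. Its Jacobian algebra $J$ is finite-dimensional. There is a Hom-finite triangulated category, with shift $\Sigma$, and an object $T^t=\bigoplus T^t_i$ for each seed $t$. Every object $M$ is the cone of a morphism $f:P_1\to P_0$ in $\add T^t$, and $\ind_tM=[P_0]-[P_1]$ is well defined. For the initial seed write $T$ and $\ind$, and put $H=\Hom(T,-)$. Then $\operatorname{End}T=J$, the functor $H$ is full, and the following hold.
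\begin{enumerate}
\item $\ind T_i^t$ is the $g$-vector of $x_{i;t}$. We have $\Ext^1(M,T^t)=0$ if and only if $M\in\add T^t$.
\item For objects $M,M'$ and a finite-dimensional $J$-module $L$,
\begin{align*}
\dim\Ext^1(M,M')&=\dim\Hom(HM,H\Sigma M')+\dim\Hom(HM',H\Sigma M),\\
\ind M\cdot\underline{\dim}\,L&=\dim\Hom(HM,L)-\dim\Hom(L,H\Sigma M).
\end{align*}
The cone $M$ of $f$ is {\em rigid}, that is $\Ext^1(M,M)=0$, if and only if every morphism $P_1\to P_0$ has the form $af+fb$.
\item For a triangle $M'\to E\to M\xrightarrow{\xi}\Sigma M'$,
\[
\ind_tE=\ind_tM'+\ind_tM+B_t\,\underline{\dim}\operatorname{Im}\Hom(T^t,\xi).
\]
\item Suppose that $B_t$ is invertible. For every $M$ there is an element $X_M\in\U$ which is pointed of degree $\ind_tM$ in every seed $t$. If $M$ is the cone of a general morphism in $\Hom(P_1,P_0)$, then $(\ind_tM)_t$ is a label.
\end{enumerate}
\end{stmt}

\section{Cluster monomials in $\C[GL_n/N]$ and minimal tableaux}

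As in \cite{Ko}, we write $\C[GL_n/N]$ for the ring $R=\C[x_{ij}]^N$ generated by the flag minors $\Delta_I$. It is a cluster algebra in which the chamber minors of every wiring diagram form a seed \cite{FWZ}. The frozen variables are the minors $\Delta_{[1,i]}$ and $\Delta_{[i,n]}$, and $\U$ is obtained from $R$ by inverting them. A reddening sequence exists \cite{GLS1,KD}. The ring $R$ is factorial and cluster variables are irreducible in it \cite{GLS2}. So a cluster monomial belongs to $R$ exactly when its frozen exponents are nonnegative.

The initial seed consists of the interval minors. We orient its quiver so that
\[
y_{[a,b]}=\frac{\Delta_{[a,b-1]}\Delta_{[a+1,b+1]}\Delta_{[a-1,b]}}{\Delta_{[a,b+1]}\Delta_{[a+1,b]}\Delta_{[a-1,b-1]}},\qquad 2\le a\le b\le n-1,
\]
where $\Delta_\emptyset=1$. Order the monomials in the $x_{ij}$ lexicographically, reading the matrix row by row. The leading term of a minor is its diagonal term. With $j=b-a+1$, the leading term of $y_{[a,b]}$ is
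\begin{equation}\label{lead}
\frac{x_{b,j+1}\,x_{b+1,j}}{x_{b,j}\,x_{b+1,j+1}} .
\end{equation}
These monomials are multiplicatively independent, so the exchange matrix has full rank. They are smaller than $1$, so an element pointed of degree $a$ has the same leading term as $x_t^a$. This identifies integer labels with triangular integer arrays $(a_{ij})$, the exponents of the leading term. A semistandard tableau corresponds to the array in which $a_{ij}$ counts the entries $i$ in row $j$. This is the labeling of \cite{Ko}.

By (\ref{lead}), a tableau $T'$ lies below $T$ in the initial seed if and only if they have the same shape and content and, for every $b$, the shape filled by the entries $\le b$ of $T'$ is dominated by the shape filled by those of $T$. This is the classical dominance order on tableaux. The other seeds give piecewise linear versions of it.

We state the main results in the generality of Section 2. For a nonempty set $F$ of seeds and a label $g$, put
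\[
D_F(g)=\{h\in\M:\ h^t\preceq_tg^t\text{ for all }t\in F\}.
\]
We call $g$ {\em $F$-minimal} if $D_F(g)=\{g\}$. This property persists when $F$ is enlarged. When $F$ is the set of all seeds, $D_F(g)$ is the {\em dominance region} $D(g)$.

\begin{stmt}{Theorem M1} A label belongs to the cluster fan $\Fan$ if and only if it is $F$-minimal for some finite set $F$ of seeds.
\end{stmt}

\begin{stmt}{Theorem M2} For an integer label $g$ the following are equivalent.
\begin{itemize}
\item[(a)] $g$ is the label of a cluster monomial.
\item[(b)] There is a finite set $F$ of seeds such that, for every $r\ge1$, only one element of $\U$ is pointed of degree $rg^t$ in all $t\in F$.
\item[(c)] $D(g)=\{g\}$.
\end{itemize}
\end{stmt}

Let $t$ be a seed and $u$ a linear form on $\R^m$. For $z\in\U$ let $\deg_{t,u}z$ be the maximum of $u$ on the exponents of the Laurent expansion of $z$ in $t$, with $\deg_{t,u}0=-\infty$. We call $\deg_{t,u}$ a {\em monotone degree} if the numbers $u(B_te_v)$ are all $\le0$ or all $\ge0$.

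\begin{stmt}{Theorem M3} Let $\deg_1,\dots,\deg_k$ be monotone degrees, possibly in different seeds, and let $c_1,\dots,c_k$ be real numbers. For $r\ge1$ put
\[
V_r=\{z\in\U:\ \deg_iz\le rc_i\text{ for all }i\}.
\]
If $V_1\ne0$, then some $V_r$ contains a cluster monomial. If $\dim V_r=1$ for all $r$, then $V_1$ is spanned by a cluster monomial.
\end{stmt}

The ring $R$ is the direct sum of the irreducible polynomial representations $V(\lambda)$ of $GL_n$. The raising operators are $E_i=\sum_jx_{ij}\,\partial/\partial x_{i+1,j}$. For partitions $\lambda,\mu,\nu$ with at most $n$ parts, the {\em multiplicity space}
\[
V_{\lambda\mu}^\nu=\{z\in V(\lambda)\text{ of weight }\nu-\mu:\ E_i^{\mu_i-\mu_{i+1}+1}z=0\text{ for all }i\}
\]
has dimension $c_{\lambda\mu}^\nu$ \cite{PRV}.

\begin{stmt}{Corollary 1} If $c_{\lambda\mu}^\nu=1$, then $V_{\lambda\mu}^\nu$ is spanned by a cluster monomial. If $c_{\lambda\mu}^\nu>0$, then $V_{r\lambda,r\mu}^{r\nu}$ contains a cluster monomial for some $r\ge1$.
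\end{stmt}

We give examples before turning to the proofs.

\subsection{$n=4$}
Take $\lambda=(2,1,1,0)$, $\mu=(1,1,0,0)$ and $\nu=(2,2,1,1)$. By the Pieri rule $c_{\lambda\mu}^\nu=1$. The element
\[
\Delta_3\Delta_{124}-\Delta_4\Delta_{123}=\Delta_2\Delta_{134}-\Delta_1\Delta_{234}
\]
is killed by $E_1$, $E_2^2$ and $E_3$. By Corollary 1 it is a cluster monomial, up to a scalar. It is in fact the only cluster variable for $n=4$ which is not a minor.

\subsection{Two quivers with double arrows}
For the Kronecker quiver, $B=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$, take $g=(-1,1)$. Then $g+Bd=0$ for $d=(\frac12,\frac12)$, and (\ref{dmut}) gives the same $d$ in every seed. Thus $0\in D(g)$. Indeed $g$ spans the only ray outside the cluster fan.

For the Markov quiver with principal coefficients, (\ref{dmut}) shows that $g+B(1,1,1)$ lies below $g$ in every seed, for every $g$. So no label is minimal, and Theorem M1 fails without the reddening assumption.

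\section{Proofs of Theorems M1--M3}

\subsection{Convexity}

\begin{stmt}{Lemma 1} Let $z=\sum c_\alpha z_\alpha$ be a finite sum, where $c_\alpha\ne0$ and the $z_\alpha$ are pointed in $t$ of distinct degrees $a_\alpha$. Then every maximal $a_\alpha$ is an exponent of $z$, and every exponent of $z$ lies below a maximal $a_\alpha$. In particular, if $z$ is pointed of degree $a$, then $a_\alpha\preceq_ta$ for all $\alpha$, with equality for one $\alpha$.
\end{stmt}
\begin{pf}{Proof} If $a_\alpha$ is maximal, the monomial $x_t^{a_\alpha}$ occurs in no other $z_\beta$, so it does not cancel. The rest follows.
\end{pf}

\begin{stmt}{Lemma 2} Let $s,t$ be seeds and $G=G^t_s$.
\begin{enumerate}
\item If labels satisfy $f^s=g^s+h^s$, then $f^t\preceq_tg^t+h^t$. Consequently $D_F(g)$ is convex in the coordinates of any seed.
\item $Gg^s\preceq_tg^t$ for every label $g$.
\item If $F$ contains $t$ and $s=t[1]$, then every $D_F(g)$ is compact, and every point of $\sigma_s$ is $F$-minimal.
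\end{enumerate}
\end{stmt}
\begin{pf}{Proof} 1. By homogeneity and continuity we may take the labels integer. The product $b_gb_h$ is pointed of degree $f^s$ in $s$, so $b_f$ occurs in its expansion by Lemma 1. The product is also pointed of degree $g^t+h^t$ in $t$, and we apply Lemma 1 again.

2. Choose $h\in\sigma_s$ such that $g^s+h^s$ has nonnegative mutable part. Item 1 gives $G(g^s+h^s)\preceq_tg^t+Gh^s$.

3. By item 2, $Gg^s=g^t+B_td_0$ with $d_0\ge0$, and $d_0=0$ if $g\in\sigma_s$. Let $h\in D_F(g)$ and write $h^s=g^s+B_sd$ with $d\ge0$. By (\ref{GC}) and item 2,
\[
g^t+B_t(d_0+Cd)=Gh^s\preceq_th^t\preceq_tg^t .
\]
Hence $-Cd\le d_0$. Since $-C$ is a permutation matrix, $d$ is bounded, and $d=0$ if $d_0=0$.
\end{pf}

Let $F$ be finite and $g$ rational. Then $D_F(g)$ is a finite union of rational polyhedra and is convex, so it is a rational polyhedron. If $F$ contains $t$ and $s=t[1]$, we can maximize $\sum d_j$ over the labels $h\in D_F(g)$, where $h^s=g^s+B_sd$. A maximizer is $F$-minimal. Hence in this case
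\begin{equation}\label{exist}
D_F(g)\text{ contains a rational $F$-minimal label.}
\end{equation}

The {\em support} of $p\in\sigma_s$ is the set of mutable variables $x_{v;s}$ with $p^s_v>0$.

\begin{stmt}{Lemma 3} Let $p\in\Fan$ have support $U$. Let $t$ be any seed, $s=t_U$ and $G=G_s^t$. Then $g^t=Gg^s$ for all $g$ in a neighborhood of $p$.
\end{stmt}
\begin{pf}{Proof} Identify $U$ with a set of vertices of $s$, and put $e_U=\sum_{i\in U}e_i$. Apply Theorem CR to the seed $s$ with $U$ frozen. For each mutable $j\notin U$ and a large integer $k$, we get a cluster monomial of degree $a_j=-e_j+ke_U$ in $s$, obtained by mutations outside $U$. It equals $x_s^{a_j}$ times a polynomial with constant term $1$ in the $y_{i;s}$, $i\notin U$.

By (\ref{GC}), each of these $y_{i;s}$ expands in $t$ as a pointed series of degree $B_tCe_i$. Here $Ce_i$ is nonzero, and it is nonnegative by the choice of $s$. So our cluster monomial has degree $Ga_j$ in $t$.

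Thus $g^t=Gg^s$ holds when $g^s=a_j$, and also on $\sigma_s$. On the convex cone generated by these vectors in the coordinates of $s$, item 1 of Lemma 2 gives $g^t\preceq_tGg^s$, and item 2 gives the opposite inequality. This cone contains $p^s$ in its interior, because $p^s_i>0$ for $i\in U$.
\end{pf}

\subsection{The cone of a finite set of seeds}

Fix a finite nonempty set $F$ of seeds. In the space $\bigoplus_{t\in F}\R^m$ put
\[
\Phi(g)=(g^t)_{t\in F},\qquad K=\{(-B_td_t)_{t\in F}:\ d_t\ge0\},\qquad \Pi=\Phi(\M)+K .
\]
The cone $K$ contains no line, and $h\in D_F(g)$ if and only if $\Phi(g)\in\Phi(h)+K$. The set $\Pi$ is a finite union of rational polyhedral cones, and it is closed under addition by Lemma 2. So $\Pi$ is a convex rational polyhedral cone, and it contains $K$.

Call $z\in\Pi$ {\em low} if $z-k\notin\Pi$ for every nonzero $k\in K$. The low points are exactly the points $\Phi(g)$ with $g$ $F$-minimal.

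If a relative interior point $z$ of a face $\Gamma$ of $\Pi$ is low, then all of $\Gamma$ is low. Indeed, if $z'+k\in\Gamma$ with $z'\in\Pi$ and $k\in K$, then $k\in\Gamma$. So $z-\varepsilon k\in\Gamma$ for small $\varepsilon>0$, which forces $k=0$.

\begin{stmt}{Lemma 4} Let $p\in\sigma_s$ be $F$-minimal, and let $\Gamma$ be the face of $\Pi$ containing $\Phi(p)$ in its relative interior. Then $\Gamma\subset\Phi(\sigma_s)$.
\end{stmt}
\begin{pf}{Proof} The map $\Phi$ is linear on $\sigma_s$, so $\Phi(\sigma_s)\cap\Gamma$ is a rational polyhedral cone. We may therefore assume that $p$ is integer. All points of $\Gamma$ are low, and it suffices to show that every integer label $q$ with $\Phi(q)\in\Gamma$ lies in $\sigma_s$.

For a large integer $r$, the point $r\Phi(p)-\Phi(q)$ lies in $\Gamma$. So it equals $\Phi(q')$ for an integer label $q'$. The product $b_qb_{q'}$ is pointed of degree $rp^t$ in every $t\in F$. By Lemma 1 and the minimality of $rp$, we get $b_qb_{q'}=b_{rp}$, which is a monomial in the seed $s$.

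Hence $b_q$ is a unit of the Laurent ring of $s$, that is, $b_q=x_s^{q^s}$. If $q^s_v<0$ for a mutable $v$, this is not a Laurent polynomial in the seed obtained by mutation at $v$. So $q\in\sigma_s$.
\end{pf}

Call a linear form {\em strict} if it is positive on $K\setminus\{0\}$. If $z$ is low, then the closed cone generated by $\Pi-z$ meets $-K$ only at $0$. Separating it from a compact base of $-K$, we get
\begin{equation}\label{sep}
\text{a strict form $\psi$ with $\psi\ge0$ on $\Pi$ and $\psi(z)=0$.}
\end{equation}

\begin{stmt}{Lemma 5} Let $\omega$ be a linear form which is nonnegative on $K$. Then any two low points with $\omega<0$ are joined by a polygonal path of low points with $\omega<0$.
\end{stmt}
\begin{pf}{Proof} After rescaling $\omega$, the given points $z_0,z_1$ lie in the polyhedron $P=\Pi\cap\{\omega\le-1\}$. If $z\in P$, $k\in K$ and $z-k\in\Pi$, then $z-k\in P$. So every point which minimizes a strict form on $P$ is low.

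Take forms $\psi_0,\psi_1$ for $z_0,z_1$ as in (\ref{sep}). For $\theta\in[0,1]$, the form $(1-\theta)\psi_0+\theta\psi_1$ is strict and is bounded below on $P$. It attains its minimum on a nonempty face $P_\theta$, which consists of low points. We have $z_0\in P_0$ and $z_1\in P_1$.

For each nonempty face $\Gamma$ of $P$, the set $I_\Gamma=\{\theta:\Gamma\subset P_\theta\}$ is closed. These finitely many sets cover $[0,1]$. If $I_\Gamma$ meets $I_{\Gamma'}$, then $\Gamma$ and $\Gamma'$ lie in a common convex set $P_\theta$. The claim follows because $[0,1]$ is connected.
\end{pf}

\subsection{The main theorems}

\begin{pf}{Proof of Theorem M1} Every point of $\Fan$ is minimal for a pair of seeds, by Theorem CR and Lemma 2. We prove the converse by induction on the number $\ell$ of mutable vertices. Frozen labels lie in $\Fan$, which settles the case $\ell=0$.

\smallskip
{\em Step 1. Let $p\in\Fan$ be non-frozen. If the segment from $\Phi(p)$ to $\Phi(q)$ consists of low points, then $q\in\Fan$.}

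The points of the segment are $\Phi(p_\varepsilon)$, where $p_\varepsilon$ is $F$-minimal and $p_\varepsilon^t=(1-\varepsilon)p^t+\varepsilon q^t$ for $t\in F$. The support $U$ of $p$ is not empty. Let $\mathcal A_U$ be the cluster algebra obtained by freezing $U$. By Theorem CC its seeds are the seeds containing $U$. It has the same space of labels, it satisfies our assumptions by Theorem CR, and $p$ is a frozen label for it. Put $F_U=\{t_U:t\in F\}$.

Let $\Omega$ be an open neighborhood of $p$ on which Lemma 3 holds for all $t\in F$. Choose $0<\delta<1$ such that $p_\varepsilon\in\Omega$ for $\varepsilon\le\delta$, and put $h=p_\delta$.

We claim that $h$ is $F_U$-minimal in $\mathcal A_U$. Otherwise some $h'\ne h$ lies below $h$ for the orders of $\mathcal A_U$ in all seeds of $F_U$. By convexity (Lemma 2 for $\mathcal A_U$) we can take $h'\in\Omega$. For $t\in F$ we have $h'^{\,t_U}-h^{t_U}=B_{t_U}d$, where $d\ge0$ vanishes on $U$. Lemma 3 and (\ref{GC}) give $h'^{\,t}-h^t=B_tCd$, and $Cd\ge0$ by the choice of $t_U$. So $h'\in D_F(h)$, a contradiction.

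By induction there is a seed $s$ containing $U$ such that $h^s_j\ge0$ for all mutable $j\notin U$. By Lemma 3, for $\theta\in[0,1]$ we have $p_{\theta\delta}=(1-\theta)p+\theta h$ in the coordinates of $t_U$. Since $p$ is frozen for $\mathcal A_U$, the same holds in the coordinates of $s$. Therefore $p_{\theta\delta}\in\sigma_s$ for small $\theta>0$.

The smallest face of $\Pi$ containing an interior point of the segment contains the whole segment. So Lemma 4 gives $q\in\sigma_s$.

\smallskip
{\em Step 2. Let $g$ be $F$-minimal. Suppose that there are $t\in F$ and a row vector $u\in\R^\ell$ with $u\bar B_t\le0$ and $u\bar g^t<0$. Then $g\in\Fan$.}

The variables of $t$ and $t[1]$ have degrees in $t$ with mutable parts $\pm e_1,\dots,\pm e_\ell$. Since $u\ne0$, one of them has a label $p$ with $u\bar p^t<0$. Enlarge $F$ so that $p$ is $F$-minimal too.

The form $\omega(z)=u\bar z_t$ is nonnegative on $K$, and it is negative at $\Phi(p)$ and $\Phi(g)$. Join these two points by a path as in Lemma 5. The path contains no image of a frozen label, because $\omega$ vanishes on these. Applying Step 1 to its segments one after another, we get $g\in\Fan$.

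\smallskip
{\em Step 3. Every non-frozen $F$-minimal label $g$ lies in $\Fan$.}

The rank of $\bar B_t$ does not depend on $t$. Suppose first that $\bar B_t$ is invertible. Then $g^t=c+B_td^t$ for a unique frozen $c$ and a unique $d^t\in\R^\ell$. By (\ref{dmut}), $c$ does not depend on $t$. If $d^t\le0$ for all $t\in F$, then $c\in D_F(g)$, which is impossible. So $d^t_v>0$ for some $t\in F$ and some $v$. Step 2 applies, with $u$ the $v$-th row of $-\bar B_t^{-1}$.

Suppose now that $\bar B_t$ is singular. Fix $t\in F$ and $u\ne0$ with $u\bar B_t=0$. The form $\omega(z)=u\bar z_t$ vanishes on $K$. By Step 2, applied to $u$ or $-u$, every low point with $\omega\ne0$ lies in $\Phi(\Fan)$.

It remains to treat the case $\omega(\Phi(g))=0$. Take $\psi$ for $\Phi(g)$ as in (\ref{sep}), and a finite set of generators $z_i$ of $\Pi$. Some $z_i$ has $\omega(z_i)>0$, because $\Pi$ projects onto the summand $\R^m$ of the seed $t$. Let $\kappa\ge0$ be the minimum of $\psi(z_i)/\omega(z_i)$ over these generators. The form $\psi-\kappa\omega$ is strict and is nonnegative on $\Pi$. So the face $\Gamma$ on which it vanishes consists of low points.

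This face contains $\Phi(g)$ and a generator with $\omega>0$. Hence it has a relative interior point with $\omega\ne0$, and that point lies in $\Phi(\Fan)$. By Lemma 4, $g\in\Fan$.
\end{pf}

\begin{pf}{Proof of Theorem M2} If (a) holds, then $g$ is $F$-minimal for some finite $F$. This gives (c). It also gives (b), since by Lemma 1 an element as in (b) equals $b_{rg}$.

Assume (b). If $g$ is not $F$-minimal, the rational polyhedron $D_F(g)$ contains a rational label $h\ne g$. For sufficiently divisible $r$, both $b_{rg}$ and $b_{rg}+b_{rh}$ are pointed of degree $rg^t$ in all $t\in F$. This contradicts (b), so Theorem M1 gives (a).

Assume (c). By (\ref{trop}) and (\ref{dmut}), conditions (a) and (c) depend only on the mutable quiver $\bar Q$ and on the mutable part $\gamma\in\Z^\ell$ of $g$ in the initial seed. We show that $\gamma$ is the index of a rigid object, and then that it lies in the fan.

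\smallskip
{\em Rigidity.} Form $\widehat Q$ by joining each vertex $i$ of $\bar Q$ to a new vertex $i'$, with all new arrows directed in the same way. We may take $Q=\widehat Q$ with the new vertices frozen, and $g=(\gamma,0)$ in the initial seed.

Now regard all vertices of $\widehat Q$ as mutable. Its exchange matrix is invertible, and as a triangular extension it has a reddening sequence \cite{KD}. Apply Theorem CA with a non-degenerate potential. We choose the direction of the new arrows so that $\Hom(T_{i'},T_j)=0$ for all $i,j\le\ell$. Let $M$ be the cone of a general morphism
\[
f:\bigoplus_{j\le\ell} T_j^{[-\gamma_j]_+}\longrightarrow\bigoplus_{j\le \ell} T_j^{[\gamma_j]_+}.
\]
Then $\ind_tM=g^t$ for all $t$, and $\Hom(T_{i'},M)=0$ for all $i$.

Suppose that $M$ is not rigid. By item 2 of Theorem CA there is $\xi:M\to\Sigma M$ with $H\xi\ne0$. Let $M\to E\to M\to\Sigma M$ be its triangle, and let $h$ be the label equal to $\ind E$ in the initial seed. By item 3, in that seed $h=2g+Bd$, where $d\ne0$ vanishes at the new vertices.

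Expand $X_E$ in a good basis for $\widehat Q$. By Lemma 1 the element $b_h$ occurs, and
\[
h^t\preceq_t\ind_tE\preceq_t2g^t\qquad\text{for all seeds }t.
\]
Write $h^t=2g^t+B_td^t$ with $d^t\ge0$. If $t$ is reached by mutations at the old vertices, then $d^t$ vanishes at the new vertices by (\ref{dmut}). So $h/2\in D(g)$ for the quiver with the new vertices frozen. This contradicts (c).

Thus $M$ is rigid. No path between old vertices passes through a new one. So the potential is a non-degenerate potential on $\bar Q$, whose Jacobian algebra is $\operatorname{End}(T_1\oplus\dots\oplus T_\ell)$. By the criterion in item 2, the cone of $f$ in the category of $\bar Q$ is rigid too. We work in that category from now on, and again call this cone $M$.

\smallskip
{\em Approximation.} For large finite $F$ the sets $D_F(g)$ are compact, and their intersection is $\{g\}$. By (\ref{exist}) and Theorem M1, each of them meets $\Fan$. So there are rational points $\gamma'$ arbitrarily close to $\gamma$, each in the interior of the cone of $g$-vectors of some seed $s$. A positive multiple of $\gamma'$ is the index of an object $M'$ with $\add M'=\add T^s$.

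We conclude by a standard argument (cf.\ \cite{As}). Let $L\ne0$ be the image of a morphism $HM\to H\Sigma M'$. Since $M$ and $M'$ are rigid, $\Hom(L,H\Sigma M)=0$ and $\Hom(HM',L)=0$. By item 2,
\[
\gamma\cdot\underline{\dim}\,L>0>\gamma'\cdot\underline{\dim}\,L .
\]
Quotients of $HM$ have only finitely many dimension vectors, so this is impossible for $\gamma'$ close to $\gamma$. In the same way, using submodules of $H\Sigma M$, we get $\Hom(HM',H\Sigma M)=0$. Hence $\Ext^1(M,T^s)=0$ and $M\in\add T^s$. This proves (a).
\end{pf}

\begin{pf}{Proof of Theorem M3} We first show that for each monotone degree $\deg_{s,u}$ there are a seed $t$ and a form $u'$ with $u'B_t\le0$ such that
\begin{equation}\label{deg}
\deg_{s,u}\Bigl(\sum c_hb_h\Bigr)=\max\{u'(h^t):\ c_h\ne0\}.
\end{equation}
If $uB_s\le0$, take $t=s$ and $u'=u$, and use Lemma 1.

If $uB_s\ge0$, write $s=t[1]$ and put $u'=uG^{-1}$, where $G=G^t_s$. Then $u'B_t=uB_sC^{-1}\le0$. The monomials $x_s^a$ are pointed in $t$, of distinct degrees $Ga$. So Lemma 1 gives $\deg_{s,u}=\deg_{t,u'}$, and we are in the first case.

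Let $(t_i,u_i')$ correspond to $\deg_i$. Let $F$ consist of the seeds $t_i$ and one pair $t,t[1]$. By (\ref{deg}), $V_r$ is spanned by the $b_h$ with $u_i'(h^{t_i})\le rc_i$ for all $i$. If $h$ satisfies these inequalities, so does every label in $D_F(h)$.

Let $b_g\in V_1$. By (\ref{exist}) and Theorem M1, $D_F(g)$ contains a rational label $p\in\Fan$. If $rp$ is integer, then $b_{rp}$ is a cluster monomial in $V_r$. If moreover $\dim V_r=1$, then $p=g$, because $b_{rg}\in V_r$. So $b_g$ is a cluster monomial.
\end{pf}

\begin{pf}{Proof of Corollary 1} We describe $V_{\lambda\mu}^\nu$ by monotone degrees.

{\em Regularity.} Take a wiring diagram whose last crossing is that of the wires $i$ and $i+1$. In its seed, the frozen minor $\Delta_{[i+1,n]}$ occurs in at most one exchange relation, that of the chamber on the other side of this crossing. So the exponent of $\Delta_{[i+1,n]}$ and its negative both define monotone degrees. The same holds for $\Delta_{[1,i]}$ in a diagram where this crossing is the first one. The minor $\Delta_{[1,n]}$ occurs in no exchange relation.

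Elements of $R$ involve no negative powers of frozen minors in any seed. Conversely, suppose that $z\in\U$ involves no negative power of a frozen minor $\Delta$ in one of these seeds. Then its denominator is a product of other flag minors, so it is prime to $\Delta$. Thus $R$ is cut out in $\U$ by finitely many conditions $\deg\le0$ with monotone degrees.

{\em Shape and weight.} The exchange relations of the initial seed are homogeneous for both gradings. So each component of the shape or of the weight is a form $u$ with $uB_t=0$. It is fixed by bounding the degrees for $u$ and $-u$.

{\em The operators $E_i$.} In the first diagram above, $[i+1,n]$ is the only chamber set containing $i+1$ but not $i$. So in that seed
\[
E_i=\Delta_{\{i\}\cup[i+2,n]}\,\frac{\partial}{\partial\Delta_{[i+1,n]}},
\]
and the coefficient is killed by $E_i$. Hence, for $z\in R$, we have $E_i^{k+1}z=0$ if and only if the degree of $z$ in $\Delta_{[i+1,n]}$ is at most $k$.

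All the bounds are linear in $(\lambda,\mu,\nu)$. So Theorem M3 applies, with $V_r=V_{r\lambda,r\mu}^{r\nu}$. Finally, $c_{\lambda\mu}^\nu=1$ implies $c_{r\lambda,r\mu}^{r\nu}=1$ for all $r$, by the theorem of Knutson, Tao and Woodward \cite{KTW}.
\end{pf}

\section{The Lusztig basis}

After the frozen minors are inverted, the Lusztig basis is a good basis. This is proved for $\C[N]$ in \cite{KK,Q2}, and passes to $\C[GL_n/N]$ by homogenizing with frozen minors.

By (\ref{deg}) and the proof of Corollary 1, every good basis contains a basis of $R$. Comparing leading terms with those of the standard monomials in flag minors, we see that its labels are the semistandard tableaux. Moreover, there is a finite set $F_0$ of seeds such that every integer label in $D_{F_0}(T)$, for a tableau $T$, is again a tableau.

For a set $F$ of seeds, call a basis $\{z_T\}$ of $\C[GL_n/N]$ an {\em $F$-basis} if, in every seed of $F$, each $z_T$ is pointed of the same degree as the element of the Lusztig basis labeled by $T$. Say that $T$ is {\em real} in this basis if $z_T^r=z_{rT}$ for all $r\ge1$.

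\begin{stmt}{Corollary 2} A semistandard Young tableau labels a cluster monomial if and only if, for some finite set $F$ of seeds, it is real in every $F$-basis.
\end{stmt}
\begin{pf}{Proof} If $T$ labels a cluster monomial, take $F$ as in Theorem M2(b). Then $z_T^r=z_{rT}$ in every $F$-basis.

Conversely, we may assume that $F\supset F_0$. If $T$ is not $F$-minimal, then for some $r\ge2$ there is a tableau $T'\ne rT$ such that $b_{rT}+b_{T'}$ is pointed of the same degree as $b_{rT}$ in all seeds of $F$. Replacing $b_{rT}$ by this sum gives a second $F$-basis, and $T$ cannot be real in both. So $T$ is $F$-minimal, and Theorem M1 applies.
\end{pf}

By Theorem M2, the conjecture of \cite{Ko} is equivalent to the following statement, which we leave open.

\begin{stmt}{Conjecture} If a tableau $T$ is real in the Lusztig basis, then $D(T)=\{T\}$.
\end{stmt}

\end{document}
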